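\documentclass{amsart}

\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\fin}{\mathrm{Fin}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\acc}{\mathrm{acc}}

\begin{document}

\title{A critical ideal for extendability to $F_\sigma$ ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an analytic ideal $\mathrm{conv}_\infty$ such that a Borel ideal extends to an $F_\sigma$ ideal if and only if it is not Kat\v{e}tov above $\mathrm{conv}_\infty$. This solves the characterization problem behind a question of M.~Hru\v{s}\'ak. The ideal $\mathrm{conv}_\infty$ can be replaced by a decreasing $\omega_1$-sequence of Borel ideals, but not by any family of ideals of bounded Borel class. The same results hold for extendability to summable ideals.
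\end{abstract}

\maketitle

\section{Introduction}

By an ideal on a countably infinite set $\Omega$ we mean a proper subfamily of $\cP(\Omega)$ that contains the finite sets and is closed under subsets and finite unions. Topological notions refer to the Cantor space topology of $\cP(\Omega)$. An ideal is \emph{tall} if every infinite set has an infinite subset in it. It is \emph{summable} if it has the form $\{A:\sum_{n\in A}\mu(n)<\infty\}$ for some $\mu:\Omega\to[0,\infty)$ with divergent sum. Summable ideals are $F_\sigma$. We write $A\subseteq^*B$ if $A\setminus B$ is finite.

The subject of this paper is the problem of characterizing the Borel ideals that are contained in an $F_\sigma$ ideal. Its formulation uses the following notions:
\begin{itemize}
\item $\I\leq_K\J$ (the Kat\v{e}tov preorder) means that some $f:\bigcup\J\to\bigcup\I$ satisfies $f^{-1}[A]\in\J$ for all $A\in\I$;
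\item an ideal $\cC$ is \emph{critical} for a property of Borel ideals if a Borel ideal $\I$ fails this property exactly when $\cC\leq_K\I$;
\item $\conv$ consists of the subsets of $\mathbb{Q}\cap[0,1]$ with finitely many accumulation points in $[0,1]$.
\end{itemize}
Hru\v{s}\'ak asked whether $\conv$ is critical for extendability to an $F_\sigma$ ideal (\cite[Question 5.16]{Hrusak}, \cite[Question 5.8]{Hrusak2}). It does decide extendability of analytic P-ideals (see \cite{FMRS} and \cite{Meza}). However, Kwela \cite{Kwela} found a $\mathbf{\Sigma}^0_6$ counterexample, and suggested that a more complicated characterization based on $\conv$ might still exist. This leads to the general form of the problem.

\begin{question}
Is there a Borel, or at least analytic, ideal that is critical for extendability of Borel ideals to $F_\sigma$ ideals?
\end{question}

The closest known result points to a negative answer. Greb\'ik and Hru\v{s}\'ak \cite{GH} proved that tallness of $F_\sigma$ ideals is a $\mathbf{\Pi}^1_2$-complete property. Consequently, no tall analytic ideal is Kat\v{e}tov below all tall Borel ideals. Non-extendability is a strengthening of tallness with the same logical form: for every $F_\sigma$ ideal $\J$ there is a set in $\I\setminus\J$.

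We show that non-extendability behaves differently, and we answer both parts of the question.
\begin{itemize}
\item There is an analytic critical ideal $\conv_\infty$. There is also a decreasing sequence $(\conv_\alpha)_{\alpha<\omega_1}$ of Borel ideals, beginning with the Cantor space version of $\conv$, such that a Borel ideal is non-extendable if and only if it contains an isomorphic copy of some $\conv_\alpha$ (Theorem \ref{main}).
\item No Borel ideal is critical, and no family of ideals of bounded Borel class can replace this sequence (Theorem \ref{optimal} and Corollary \ref{noborel}).
\item Extendability is a complete analytic property of Borel ideals, whereas for analytic ideals it is $\mathbf{\Sigma}^1_2$-complete (Theorem \ref{complexity}).
\end{itemize}
We prove all of this for extendability to summable ideals as well. By a theorem of Filip\'ow and Szuca \cite{FS}, an ideal $\I$ has no summable extension if and only if Riemann's rearrangement theorem holds for permutations supported on members of $\I$. So we also obtain a Kat\v{e}tov characterization of the Borel ideals with this rearrangement property.

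The main idea is to describe a Borel ideal by a well-founded game. To each such game we attach a Borel family of \emph{stable} sets, which generalize convergent sequences. The ideal turns out to be non-extendable exactly when it contains all stable sets.

Several ingredients come from earlier work. The gluing operation of Section 2 is a variant of Kwela's construction \cite{Kwela}, in which the ideal is allowed to depend on the limit point. Diagonalization along a perfect almost disjoint family, used in Section 4, appears in \cite{HMTU}. The recursion producing stable sets is modelled on forcing with $F_\sigma$ filters \cite{Laflamme}. It is related to the use of partition regular classes by Monin and Patey \cite{MP} to control iterated Turing jumps.

Section 2 collects the tools. In Section 3 we construct the critical ideal, and in Section 4 we show that its complexity cannot be lowered. Section 5 contains further remarks.

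\section{Preliminaries}

We treat the two extension problems together. In \emph{case} (F), a \emph{target ideal} is an $F_\sigma$ ideal. In \emph{case} (S), it is a summable ideal. An ideal is \emph{extendable} if it is contained in a target ideal. Unless a case is specified, every definition is made, and every statement is proved, separately in each case.

Extendability passes downwards in the Kat\v{e}tov preorder. Indeed, if $f$ witnesses $\I\leq_K\I'$ and $\J\supseteq\I'$ is a target ideal, then $\{A:f^{-1}[A]\in\J\}$ is a target ideal containing $\I$.

We use three classical selection theorems. Let $Z$ be a standard Borel space, $W$ a Polish space and $P\subseteq Z\times W$ a Borel set with sections $P_z$.
\begin{itemize}
\item[(U1)] If all $P_z$ are compact and nonempty, then $P$ contains the graph of a Borel function on $Z$ \cite[18.18]{Kechris}.
\item[(U2)] The same holds if there is a Borel assignment of probability measures $z\mapsto\lambda_z$ with $\lambda_z(P_z)>0$ for all $z$ \cite[18.7]{Kechris}.
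\item[(U3)] If all $P_z$ are countable, then $P$ is covered by the graphs of countably many Borel functions \cite[18.10]{Kechris}.
\end{itemize}

Let $\HH$ be the set of all compact families $K\subseteq\cP(\omega)$ that are closed under subsets, including $K=\emptyset$. Such a family is determined by its finite members, so we regard $\HH$ as a closed subspace of $\cP([\omega]^{<\omega})$. For $K\in\HH$ let $K^\circ=K\cup[\omega]^{\leq1}$. For $X\subseteq\omega$ define $w_K(X)\in[0,\infty]$ as follows:
\begin{itemize}
\item[(F)] $w_K(X)$ is the least finite number of members of $K^\circ$ with union $X$, or $\infty$ if there is no such number;
\item[(S)] $w_K(X)$ is the supremum of $\nu(X)$ over all finitely supported measures $\nu$ on $\omega$ such that $\nu(F)\leq1$ for all $F\in K^\circ$.
\end{itemize}
In (S) it is enough to consider measures with rational values. In both cases $w_K$ is monotone, subadditive and at most $1$ on $K^\circ$, and it does not increase when $K$ is enlarged. Moreover, $w_K(X)=\sup_m w_K(X\cap m)$; in case (F) this follows from compactness of $K^\circ$. In particular, $(K,X)\mapsto w_K(X)$ is Borel.

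Countable subfamilies $\cK$ of $\HH$ will always come with an enumeration, so they are points of $\HH^\omega$. The empty family is represented by the constant sequence $\emptyset$. We write $K^j$ for the union of the first $j$ terms of $\cK$.

\begin{definition}
A set $X\subseteq\omega$ is \emph{$\cK$-large} if $w_{K^j}(X)=\infty$ for all $j\in\omega$.
\end{definition}

This is a Borel relation, and it does not depend on the enumeration. The sets that are not $\cK$-large are closed under subsets and finite unions. They include all finite sets and all members of $\bigcup\cK$. For the empty family, large means infinite.

\begin{lemma}
\label{target}
\leavevmode
\begin{itemize}
\item[(a)] If $X$ is $\cK$-large, then there is a target ideal $\J$ with $\omega\setminus X\in\J$ and $\bigcup\cK\subseteq\J$.
\item[(b)] For every target ideal $\J$ on $\omega$ there is $\cK$ such that $\bigcup\cK=\J$ and $\omega$ is $\cK$-large.
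\end{itemize}
\end{lemma}

\begin{proof}
(a): In case (F) take $\J=\bigcup_{j}\{A:w_{K^j}(A\cap X)\leq j\}$. In case (S) choose finitely supported probability measures $\nu_j$ on $X$ with $\nu_j(F)\leq2^{-j}$ for all $F\in(K^j)^\circ$. The measure $\mu=\sum_j\nu_j$ is infinite on $X$, vanishes outside $X$, and is finite on singletons and on members of $\bigcup\cK$. Let $\J$ be its summable ideal.

(b): In case (F) write $\J$ as a countable union of compact sets and close each of them under subsets. In case (S) we may assume that $\J$ is given by a measure $\mu$ whose point masses are at most $1$. Take the families $\{A:\mu(A)\leq m\}$ for $m\geq1$. The restrictions of $\mu/m$ to finite sets show that $\omega$ is large.
\end{proof}

In case (S), part (a) of the next lemma is a variant of Pt\'ak's lemma on convex means \cite{Ptak}.

\begin{lemma}
\label{steps}
\leavevmode
\begin{itemize}
\item[(a)] Let $L\in\HH$. If $X$ is $\cK$-large but not $(\cK\cup\{L\})$-large, then some $\cK$-large $Y\subseteq X$ belongs to $L$.
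\item[(b)] Let $\cK_0\subseteq\cK_1\subseteq\ldots$ and $X_0\supseteq^*X_1\supseteq^*\ldots$, where each $X_j$ is $\cK_j$-large. Then there is a $(\bigcup_j\cK_j)$-large set $Y$ with $Y\subseteq^*X_j$ for all $j$.
\end{itemize}
In both parts $Y$ can be chosen as a Borel function of the data.
\end{lemma}

\begin{proof}
(a): Let $r\geq1$ be least such that $w_{K^r\cup L}(X)\leq r$.

In case (F), the $r$-tuples of members of $(K^r\cup L)^\circ$ with union $X$ form a nonempty compact set. Choose one by (U1). Some term of this tuple is $\cK$-large; let $Y$ be the first one. Then $Y\notin(K^r)^\circ$, so $Y\in L$.

In case (S), fix an enumeration of all finitely supported rational probability measures on $\omega$. Let $\nu_j$ be the first one that is concentrated on $X$ and satisfies
$$\nu_j(F)\leq\frac{1}{r+j+1}\quad\text{for all }F\in(K^{r+j})^\circ.$$
Let $\nu$ be a finite convex combination of the $\nu_j$. Since $w_{K^r\cup L}(X)\leq r$, some $F\in(K^r\cup L)^\circ$ has $\nu(F)\geq1/r$. As $\nu$ is at most $1/(r+1)$ on $(K^r)^\circ$, this $F$ belongs to $L$.

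Regard each $\nu_j$ as a continuous function on $L$. We have just shown that the convex hull of these functions is disjoint from the open convex set $O=\{g\in C(L):\max g<1/r\}$. A functional separating the two sets can be taken positive, because $O$ is closed downwards. Thus the Hahn--Banach and Riesz theorems give a Borel probability measure $\lambda$ on $\cP(\omega)$ such that
$$\lambda(L)=1\quad\text{and}\quad\int\nu_j(F)\,d\lambda(F)\geq\frac1r\ \text{ for all }j.$$
The set of such measures is compact, so we can choose $\lambda$ by (U1). By Fatou's lemma applied to $1-\nu_j$, the set $\{F\in L:\limsup_j\nu_j(F)>0\}$ has positive $\lambda$-measure. Choose $F$ in this set by (U2) and put $Y=F\cap X\in L$. For all $j\geq i$ we have
$$w_{K^i}(Y)\geq w_{K^{r+j}}(Y)\geq(r+j+1)\,\nu_j(F).$$
The right-hand side is unbounded in $j$, so $Y$ is $\cK$-large.

(b): Put $\cK=\bigcup_j\cK_j$. The set $X_0\cap\ldots\cap X_j$ almost contains $X_i$ for every $i\geq j$, so it is $\cK$-large. Let $S_j$ be its shortest initial segment with $w_{K^j}(S_j)\geq j$. Then $Y=\bigcup_jS_j$ is as required.
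\end{proof}

Our ideals will be defined on the binary tree $2^{<\omega}$. For $A\subseteq2^{<\omega}$ and $x\in2^\omega$ put
$$A(x)=\{n\in\omega:\ x|n\in A\},$$
$$\acc(A)=\{x\in2^\omega:\text{ every }x|n\text{ has an extension in }A\}.$$
Note that $A(x)$ is finite whenever $x\notin\acc(A)$. Let $\conv_0$ be the ideal of all $A\subseteq2^{<\omega}$ such that $\acc(A)$ is finite. This is the Cantor space version of $\conv$. It is Borel, since $\acc$ is a Borel map into the space of compact subsets of $2^\omega$.

\begin{definition}
Suppose that for each $x\in2^\omega$ the family $\I_x$ is either an ideal on $\omega$ or $\cP(\omega)$. The \emph{gluing} of $(\I_x)_{x\in2^\omega}$ is the ideal
$$\conv[\I_x]=\{A\in\conv_0:\ A(x)\in\I_x\text{ for all }x\in2^\omega\}.$$
\end{definition}

\begin{proposition}
\label{gluing}
\leavevmode
\begin{itemize}
\item[(a)] If $\{(x,B):B\in\I_x\}$ is Borel (analytic), then $\conv[\I_x]$ is Borel (analytic). This holds uniformly in an additional parameter $z\in2^\omega$.
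\item[(b)] $\conv[\I_x]$ is extendable if and only if some $\I_y$ is an extendable ideal.
\end{itemize}
\end{proposition}

\begin{proof}
(a): By (U3) there are Borel functions $a_k:\conv_0\to2^\omega$ such that $\acc(A)\subseteq\{a_k(A):k\in\omega\}$. A set $A\in\conv_0$ belongs to $\conv[\I_x]$ if and only if $A(a_k(A))\in\I_{a_k(A)}$ for all $k$. This condition has the required complexity, also in the presence of a parameter.

(b): If $\I_y$ is an ideal, then $n\mapsto y|n$ witnesses $\conv[\I_x]\leq_K\I_y$. This gives one implication.

Conversely, let $\J\supseteq\conv[\I_x]$ be a target ideal. By recursion find $y\in2^\omega$ such that none of the cones $N_n=\{s\in2^{<\omega}:s\supseteq y|n\}$ is in $\J$. Write $\J$ as an increasing union of compact families $K_n$ closed under subsets, and choose finite sets $S_n\subseteq N_n$ with $S_n\notin K_n$. Then $A=\bigcup_nS_n\notin\J$ and $\acc(A)\subseteq\{y\}$. The part of $A$ outside the branch $\{y|n:n\in\omega\}$ belongs to $\conv[\I_x]$, so this branch is not in $\J$. Hence $\{B\subseteq\omega:\{y|n:n\in B\}\in\J\}$ is a target ideal, and it contains $\I_y$.
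\end{proof}

In particular, $\conv_0$ is not extendable.

\section{The critical ideal}

\begin{definition}
A \emph{scheme} is a set $\sigma\subseteq\omega\times[\omega]^{<\omega}\times\omega$. We call $(p,t,q)\in\sigma$ a \emph{move} from the position $p$ to the position $q$ with the label $t$. A scheme is \emph{well-founded} if it has no infinite sequence of consecutive moves. For $p\in\omega$ and $D\subseteq\omega$ put
$$K^\sigma_p(D)=\{F\subseteq\omega:\text{ there is no }(p,t,q)\in\sigma\text{ with }t\subseteq F\text{ and }q\in D\}\in\HH.$$
We say that $D$ is a \emph{solution} for $(\sigma,X)$ if for all $p\in\omega$:
$$p\in D\ \Longleftrightarrow\ \exists_{m\in\omega}\ X\setminus m\in K^\sigma_p(D).$$
\end{definition}

Being a solution is a Borel relation in $(\sigma,X,D)$. The family $K^\sigma_p(D)$ depends only on those elements of $D$ that can be reached from $p$ in one move. Hence, if $\sigma$ is well-founded, every $X$ has exactly one solution $D_\sigma(X)$. In that case we put
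$$\I_\sigma=\{X\subseteq\omega:\ 0\in D_\sigma(X)\}.$$
This family need not be an ideal.

A well-founded scheme can be viewed as a game. Two players move a token in turn. Before each move the opponent names a number $m$, and the move must have its label inside $X\setminus m$. A player who cannot move loses. Then $D_\sigma(X)$ is the set of positions that are lost for the player to move.

\begin{definition}
A set $X\subseteq\omega$ is \emph{$\sigma$-stable} if there is a solution $D$ for $(\sigma,X)$ such that $X$ is $\{K^\sigma_p(D):p\notin D\}$-large.
\end{definition}

For example, let $\{Z_p:p\geq1\}\subseteq\cP(\omega)$ be closed under complements, and let $\sigma$ consist of the moves $(p,\{n\},0)$ with $n\in Z_p$. Then the $\sigma$-stable sets are the infinite sets on which the characteristic function of each $Z_p$ is eventually constant. So in this example stability is ordinary convergence in the Cantor space.

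Three lemmas prepare the main theorem. The first one rests on the usual inductive analysis of category quantifiers (cf. \cite[16.1]{Kechris}).

\begin{lemma}
\label{representation}
Let $\cB\subseteq2^\omega\times\cP(\omega)$ be Borel. There are a well-founded scheme $\tau$ and a Borel map $z\mapsto\sigma(z)\subseteq\tau$ such that $\I_{\sigma(z)}=\cB_z$ whenever the section $\cB_z$ is an ideal. In particular, every Borel ideal on $\omega$ equals $\I_\sigma$ for some well-founded $\sigma$.
\end{lemma}

\begin{proof}
For a Borel set $\cC\subseteq\cP(\omega)$ define
$$\cC^\sharp=\{X\subseteq\omega:\ \exists_{m\in\omega}\ \cC\cap\cP(X\setminus m)\text{ is comeager in }\cP(X\setminus m)\}.$$
If $m$ is a witness, then so is every larger number. Hence $\cC^\sharp$ is invariant under finite changes.

If $\cC$ is an ideal, then $\cC^\sharp=\cC$. Indeed, $\cC\subseteq\cC^\sharp$ is clear. If $\cC$ is comeager in $\cP(Z)$, then there is $Y\subseteq Z$ with both $Y$ and $Z\setminus Y$ in $\cC$, so $Z\in\cC$.

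It is therefore enough to arrange that $\I_{\sigma(z)}=(\cB_z)^\sharp$ for all $z$. We use induction on the Borel class of $\cB$.

Let $\cB$ be clopen. Then $(\cB_z)^\sharp$ equals $\cP(\omega)$ if $\emptyset\in\cB_z$, and is empty otherwise. Take $\tau=\{(0,\emptyset,1)\}$, with $\sigma(z)=\emptyset$ in the first situation and $\sigma(z)=\tau$ in the second.

Now let $\cB$ be $\mathbf{\Pi}^0_\alpha$. Its complement is a union of sets $\cB^i$, $i\in\omega$, each of which is clopen or $\mathbf{\Pi}^0_\beta$ for some $\beta<\alpha$. For $t\in[\omega]^{<\omega}$ put
$$\cB^{i,t}=\{(z,Y):(z,t\cup Y)\in\cB^i\}.$$
This is a continuous preimage of $\cB^i$, so the inductive hypothesis applies to it. Let $\tau^{i,t}$ and $\sigma^{i,t}(z)$ be the resulting schemes.

By the Baire property, $\cB^i_z$ is nonmeager in $\cP(Z)$ if and only if it is comeager in some nonempty basic set $\{Y\subseteq Z:Y\cap m=t\}$. This happens if and only if $Z\in(\cB^{i,t}_z)^\sharp$ for some finite $t\subseteq Z$. Taking $Z=X\setminus m$ we obtain
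\begin{equation}
\label{recursion}
X\in(\cB_z)^\sharp\ \Longleftrightarrow\ \exists_{m\in\omega}\ \forall_{i\in\omega}\ \forall_{t\in[X\setminus m]^{<\omega}}\ X\notin(\cB^{i,t}_z)^\sharp.
\end{equation}

Place copies of the schemes $\tau^{i,t}$ on pairwise disjoint infinite subsets of $\omega\setminus\{0\}$. Let $q_{i,t}$ be the position corresponding to $0$ in the copy of $\tau^{i,t}$. Let $\tau$ consist of these copies and all the moves $(0,t,q_{i,t})$. Define $\sigma(z)$ in the same way from the schemes $\sigma^{i,t}(z)$. Then $\tau$ is well-founded, and \eqref{recursion} says that $\I_{\sigma(z)}=(\cB_z)^\sharp$.
\end{proof}

\begin{lemma}
\label{stable}
Let $\tau$ be a well-founded scheme. For every $\sigma\subseteq\tau$, every countable $\cK\subseteq\HH$ and every $\cK$-large set $X$, there is a set $Y\subseteq X$ that is $\cK$-large and $\sigma$-stable. It can be chosen as a Borel function of $(\sigma,\cK,X)$.
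\end{lemma}

\begin{proof}
Enumerate $\omega$ without repetitions as $(p_\xi)_{\xi<\gamma}$, where $\gamma<\omega_1$, so that each move of $\tau$ leads from some $p_\xi$ to some $p_\eta$ with $\eta<\xi$. We define sets $X_\xi$ and $D_\xi\subseteq\{p_\eta:\eta<\xi\}$ for $\xi\leq\gamma$, and families $L_\xi\in\HH$ for $\xi<\gamma$. The sequence $(X_\xi)$ will be $\subseteq^*$-decreasing, and $X_\xi$ will be $\cK_\xi$-large, where
$$\cK_\xi=\cK\cup\{L_\eta:\eta<\xi\}.$$

Start with $X_0=X$ and $D_0=\emptyset$. Given $X_\xi$ and $D_\xi$, consider $L=K^\sigma_{p_\xi}(D_\xi)$.
\begin{itemize}
\item If $X_\xi$ is $(\cK_\xi\cup\{L\})$-large, put $L_\xi=L$, $X_{\xi+1}=X_\xi$ and $D_{\xi+1}=D_\xi$.
\item Otherwise, Lemma \ref{steps}(a) gives a $\cK_\xi$-large set $X_{\xi+1}\subseteq X_\xi$ belonging to $L$. Put $L_\xi=\emptyset$ and $D_{\xi+1}=D_\xi\cup\{p_\xi\}$.
\end{itemize}
At a limit $\xi$ put $D_\xi=\bigcup_{\eta<\xi}D_\eta$, and obtain $X_\xi$ from Lemma \ref{steps}(b), applied along a fixed sequence cofinal in $\xi$.

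Let $Y=X\cap X_\gamma$ and $D=D_\gamma$. Then $Y$ is $\cK_\gamma$-large. By the choice of the enumeration, $K^\sigma_{p_\xi}(D)=K^\sigma_{p_\xi}(D_\xi)$ for all $\xi<\gamma$. If $p_\xi\in D$, then $Y\subseteq^*X_{\xi+1}\in K^\sigma_{p_\xi}(D)$. If $p_\xi\notin D$, then $K^\sigma_{p_\xi}(D)\in\cK_\gamma$, so this family contains none of the large sets $Y\setminus m$. Hence $D$ is a solution for $(\sigma,Y)$, and $Y$ is $\sigma$-stable.

The ordinal $\gamma$, the cofinal sequences and the ways of enumerating the families $\cK_\xi$ can be fixed in advance, depending only on $\tau$. By induction on $\xi\leq\gamma$, all the constructed objects are then Borel functions of $(\sigma,\cK,X)$.
\end{proof}

\begin{lemma}
\label{criterion}
The following are equivalent for every well-founded scheme $\sigma$ such that $\I_\sigma$ is an ideal:
\begin{itemize}
\item[(a)] $\I_\sigma$ is extendable;
\item[(b)] some $\sigma$-stable set does not belong to $\I_\sigma$.
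\end{itemize}
\end{lemma}

\begin{proof}
(a)$\implies$(b): Let $\J\supseteq\I_\sigma$ be a target ideal and take $\cK$ from Lemma \ref{target}(b). By Lemma \ref{stable} there is a $\cK$-large $\sigma$-stable set. It does not belong to $\bigcup\cK=\J$.

(b)$\implies$(a): Let $X\notin\I_\sigma$ be $\sigma$-stable and put $D=D_\sigma(X)$. Then $0\notin D$. By Lemma \ref{target}(a) there is a target ideal $\J$ such that $\omega\setminus X\in\J$ and $K^\sigma_p(D)\subseteq\J$ for all $p\notin D$. We claim that $\I_\sigma\subseteq\J$.

Take $A\notin\J$ and put $Y=A\cap X$, so that $Y\notin\J$. If $p\in D$, then $Y\setminus m\in K^\sigma_p(D)$ for some $m$, because this is true of $X$. If $p\notin D$, then no $Y\setminus m$ is in $K^\sigma_p(D)$, because no $Y\setminus m$ is in $\J$. Thus $D$ is a solution for $(\sigma,Y)$. By uniqueness $D_\sigma(Y)=D$, so $Y\notin\I_\sigma$. Therefore $A\notin\I_\sigma$.
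\end{proof}

Schemes are the subsets of a fixed countable set, so we can fix a homeomorphism $x\mapsto\sigma_x$ from $2^\omega$ onto the space of all schemes.

\begin{definition}
If $\sigma_x$ is well-founded, let $\cS_x$ consist of all sets almost contained in a finite union of $\sigma_x$-stable sets. Otherwise let $\cS_x=\cP(\omega)$. We put
$$\conv_\infty=\conv[\cS_x].$$
\end{definition}

To define the Borel ideals $\conv_\alpha$, let $N$ be the set of all $x\in2^\omega$ such that $\sigma_x$ is well-founded and $\I_{\sigma_x}$ is an ideal containing every $\sigma_x$-stable set.

The set $N$ is coanalytic. Indeed, well-foundedness is coanalytic and stability is analytic. On well-founded schemes, the relation $X\in\I_\sigma$ has an analytic definition (some solution contains $0$) and a coanalytic one (every solution contains $0$). So each remaining requirement can be written using universal quantifiers followed by a coanalytic condition.

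Consequently, $N$ is the union of an increasing sequence $(N_\alpha)_{\alpha<\omega_1}$ of Borel sets with $N_0=\emptyset$. Put
$$\conv_\alpha=\conv[\I^\alpha_x],\qquad\text{where }\ 
\I^\alpha_x=\begin{cases}\I_{\sigma_x}&\text{if }x\in N_\alpha,\\ \cP(\omega)&\text{otherwise.}\end{cases}$$
For $\alpha=0$ this agrees with the earlier notation. We can now prove the main result.

\begin{theorem}
\label{main}
In each of the cases \textup{(F)} and \textup{(S)}, the ideal $\conv_\infty$ is analytic, and $(\conv_\alpha)_{\alpha<\omega_1}$ is a decreasing sequence of Borel ideals containing it. The following are equivalent for every Borel ideal $\I$ on $\omega$:
\begin{itemize}
\item[(a)] $\I$ is not extendable;
\item[(b)] $\I$ contains an isomorphic copy of some $\conv_\alpha$, that is, $\conv_\alpha\leq_K\I$ is witnessed by a bijection;
\item[(c)] $\conv_\alpha\leq_K\I$ for some $\alpha<\omega_1$;
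\item[(d)] $\conv_\infty\leq_K\I$.
\end{itemize}
\end{theorem}

\begin{proof}
Ill-foundedness and stability are analytic, so $\{(x,B):B\in\cS_x\}$ is analytic. The set $\{(x,B):B\in\I^\alpha_x\}$ is both analytic and coanalytic, hence Borel. By Proposition \ref{gluing}(a), $\conv_\infty$ is analytic and each $\conv_\alpha$ is Borel. For $\alpha\leq\beta$ and all $x$ we have $\cS_x\subseteq\I^\beta_x\subseteq\I^\alpha_x$. Hence $\conv_\infty\subseteq\conv_\beta\subseteq\conv_\alpha$. The implications (b)$\implies$(c)$\implies$(d) follow.

(d)$\implies$(a): By Lemmas \ref{target}(b) and \ref{stable}, no $\cS_x$ is contained in a target ideal. By Proposition \ref{gluing}(b), $\conv_\infty$ is not extendable. Hence no ideal Kat\v{e}tov above it is extendable.

(a)$\implies$(b): By Lemma \ref{representation}, $\I=\I_{\sigma_x}$ for some $x$ with $\sigma_x$ well-founded. By Lemma \ref{criterion}, $x\in N$. Fix $\alpha$ with $x\in N_\alpha$. The ideal $\fin$ of finite sets is summable, so $\I$ has an infinite member $B$. Let $f(n)=x|n$ for $n\notin B$, and let $f$ map $B$ bijectively onto the rest of $2^{<\omega}$. Then $f:\omega\to2^{<\omega}$ is a bijection, and for every $A\in\conv_\alpha$ we have
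$$f^{-1}[A]\subseteq A(x)\cup B\in\I.$$
This proves (b).
\end{proof}

\section{Optimality}

For $\alpha=4$, the next theorem gives a Borel counterexample to Hru\v{s}\'ak's question, as in \cite{Kwela}, though without a bound on its Borel class.

\begin{theorem}
\label{optimal}
For every $1\leq\alpha<\omega_1$ there is a Borel ideal $\I$, not extendable to an $F_\sigma$ ideal, such that every $\mathbf{\Sigma}^0_\alpha$ ideal Kat\v{e}tov below $\I$ extends to a summable ideal.
\end{theorem}

\begin{proof}
Let $\cU\subseteq2^\omega\times\cP(\omega)$ be a universal $\mathbf{\Sigma}^0_\alpha$ set, and apply Lemma \ref{representation} to it. Lemma \ref{stable}, used in case (S) with the empty family $\cK$, gives a Borel function $s$ that assigns to $z\in2^\omega$ and an infinite $X\subseteq\omega$ an infinite $\sigma(z)$-stable set $s(z,X)\subseteq X$. By Lemma \ref{criterion},
\begin{equation}
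\label{selector}
s(z,X)\in\cU_z\ \text{ whenever $\cU_z$ is an ideal with no summable extension.}
\end{equation}

Fix a Borel map $x\mapsto(z_x,f_x)$ from $2^\omega$ onto the set of all pairs $(z,f)$ with $z\in2^\omega$ and $f:2^{<\omega}\to\omega$. Put $R_x=\{f_x(x|n):n\in\omega\}$. Let $C_x=s(z_x,R_x)$ if $R_x$ is infinite, and $C_x=R_x$ otherwise. In both situations the set
$$B_x=\{n\in\omega:\ f_x(x|n)\in C_x\}$$
is infinite. Let $e_x:\omega\to B_x$ be its increasing enumeration. Fix an isomorphic copy $\cC$ of $\conv_0$ on $\omega$ and define
$$\I_x=\{B\subseteq\omega:\ e_x^{-1}[B]\in\cC\},\qquad\I=\conv[\I_x].$$

No $\I_x$ extends to an $F_\sigma$ ideal. Indeed, such an extension would contain $\omega\setminus B_x$, so its restriction to $B_x$ would be an $F_\sigma$ ideal containing a copy of $\cC$. By Proposition \ref{gluing}, $\I$ is Borel and does not extend to an $F_\sigma$ ideal.

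Now suppose that $\cU_z$ is an ideal with no summable extension, and let $f:2^{<\omega}\to\omega$ be arbitrary. Choose $x$ with $(z_x,f_x)=(z,f)$. The set $C_x$ belongs to $\cU_z$, either because it is finite or by \eqref{selector}. On the other hand, $A=f^{-1}[C_x]$ satisfies $A(x)=B_x\notin\I_x$, so $A\notin\I$. Hence $\cU_z\not\leq_K\I$.
\end{proof}

\begin{corollary}
\label{noborel}
In each of the cases \textup{(F)} and \textup{(S)}, no Borel ideal is critical for extendability. More generally, call a family of non-extendable Borel ideals a basis if every non-extendable Borel ideal is Kat\v{e}tov above one of its members. Then no basis has bounded Borel class, and the least cardinality of a basis is $\aleph_1$.
\end{corollary}

\begin{proof}
In either case, members of a basis have no summable extension, and the ideals given by Theorem \ref{optimal} are non-extendable. So a basis cannot have bounded Borel class. In particular, it is uncountable. Theorem \ref{main} provides a basis of cardinality at most $\aleph_1$. Finally, a Borel critical ideal would be non-extendable, being Kat\v{e}tov above itself, and so it would form a one-element basis.
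\end{proof}

Thus $\conv_\infty$ is not Borel, and in fact every Borel ideal contained in it is extendable. The next result shows that the criterion of Lemma \ref{criterion} has the lowest possible complexity, and that no criterion of this complexity works for analytic ideals.

\begin{theorem}
\label{complexity}
For a set $\cB\subseteq2^\omega\times\cP(\omega)$ all of whose sections are ideals, put $E(\cB)=\{z:\cB_z\text{ is extendable}\}$.
\begin{itemize}
\item[(a)] The sets $E(\cB)$ with $\cB$ Borel are exactly the analytic subsets of $2^\omega$.
\item[(b)] The sets $E(\cB)$ with $\cB$ analytic are exactly the $\mathbf{\Sigma}^1_2$ subsets of $2^\omega$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\cB$ be Borel and take $z\mapsto\sigma(z)$ from Lemma \ref{representation}. By Lemma \ref{criterion}, $z\in E(\cB)$ if and only if there are a set $X$ and a solution $D$ for $(\sigma(z),X)$ such that $0\notin D$ and $X$ is $\{K^{\sigma(z)}_p(D):p\notin D\}$-large. So $E(\cB)$ is analytic.

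Let $\cB$ be analytic. By Lemma \ref{target}, $z\in E(\cB)$ if and only if there is $\cK$ such that $\omega$ is $\cK$-large and $\cB_z\subseteq\bigcup\cK$. So $E(\cB)$ is $\mathbf{\Sigma}^1_2$.

For the converses, let $G\subseteq2^\omega\times2^\omega$. Put $\I^z_x=\fin$ if $(z,x)\in G$, and $\I^z_x=\cP(\omega)$ otherwise. Let $\cB_z=\conv[\I^z_x]$. By Proposition \ref{gluing}(b), $E(\cB)$ is the projection of $G$ onto the first coordinate. By Proposition \ref{gluing}(a), $\cB$ is Borel if $G$ is Borel, and analytic if $G$ is coanalytic.
\end{proof}

\section{Concluding remarks}

Two known irregularities of tall Borel ideals can occur only below summable ideals. First, Greb\'ik and Uzc\'ategui \cite{GU} found a tall $F_\sigma$ ideal without a Borel selector, that is, without a Borel function choosing in every infinite set an infinite subset from the ideal. By \eqref{selector}, every Borel ideal with no summable extension has such a selector. Second, by \cite{GH} the tall Borel ideals have no tall analytic lower bound in the Kat\v{e}tov preorder. Those with no summable extension have one, namely the ideal $\conv_\infty$ of case (S). It is tall because every non-tall ideal has a summable extension. Since every tall analytic ideal contains a tall $F_\sigma$ ideal \cite{GV}, they even have a tall $F_\sigma$ lower bound.

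In \cite{Kwela} it was left open whether the ideals $\conv(\I,(\alpha_n))$ introduced there are Borel for every Borel $\I$. They are, by the proof of Proposition \ref{gluing}(a). A set belongs to such an ideal exactly when it has finitely many accumulation points and, at each of them, the indices of the annuli that it meets form a set in $\I$.

Theorem \ref{main} concerns Borel ideals $\I$ only, and the Borel class of the ideal constructed in Theorem \ref{optimal} grows with $\alpha$. So our results do not settle the following two questions.

\begin{question}
Is there an analytic ideal $\cC$ such that an analytic ideal $\I$ is non-extendable if and only if $\cC\leq_K\I$?
\end{question}

\begin{question}
Is there, for every $\alpha<\omega_1$, a non-extendable Borel ideal that is Kat\v{e}tov below all non-extendable $\mathbf{\Sigma}^0_\alpha$ ideals?
\end{question}

\begin{thebibliography}{99}

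\bibitem{FMRS} R.~Filip\'ow, N.~Mro\.zek, I.~Rec{\l}aw and P.~Szuca, \emph{Ideal convergence of bounded sequences}, J. Symbolic Logic \textbf{72} (2007), 501--512.

\bibitem{FS} R.~Filip\'ow and P.~Szuca, \emph{Rearrangement of conditionally convergent series on a small set}, J. Math. Anal. Appl. \textbf{362} (2010), 64--71.

\bibitem{GH} J.~Greb\'ik and M.~Hru\v{s}\'ak, \emph{No minimal tall Borel ideal in the Kat\v{e}tov order}, Fund. Math. \textbf{248} (2020), 135--145.

\bibitem{GU} J.~Greb\'ik and C.~Uzc\'ategui, \emph{Bases and Borel selectors for tall families}, J. Symbolic Logic \textbf{84} (2019), 359--375.

\bibitem{GV} J.~Greb\'ik and Z.~Vidny\'anszky, \emph{Tall $F_\sigma$ subideals of tall analytic ideals}, Proc. Amer. Math. Soc. \textbf{151} (2023), 4043--4046.

\bibitem{Hrusak} M.~Hru\v{s}\'ak, \emph{Combinatorics of filters and ideals}, Set theory and its applications, Contemp. Math., vol. 533, Amer. Math. Soc., 2011, 29--69.

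\bibitem{Hrusak2} M.~Hru\v{s}\'ak, \emph{Kat\v{e}tov order on Borel ideals}, Arch. Math. Logic \textbf{56} (2017), 831--847.

\bibitem{HMTU} M.~Hru\v{s}\'ak, D.~Meza-Alc\'antara, E.~Th\"ummel and C.~Uzc\'ategui, \emph{Ramsey type properties of ideals}, Ann. Pure Appl. Logic \textbf{168} (2017), 2022--2049.

\bibitem{Kechris} A.~S. Kechris, \emph{Classical descriptive set theory}, Graduate Texts in Mathematics, vol. 156, Springer, 1995.

\bibitem{Kwela} A.~Kwela, \emph{On extendability to $F_\sigma$ ideals}, arXiv:2106.13053.

\bibitem{Laflamme} C.~Laflamme, \emph{Forcing with filters and complete combinatorics}, Ann. Pure Appl. Logic \textbf{42} (1989), 125--163.

\bibitem{Meza} D.~Meza-Alc\'antara, \emph{Ideals and filters on countable sets}, Ph.D. thesis, Universidad Nacional Aut\'onoma de M\'exico, 2009.

\bibitem{MP} B.~Monin and L.~Patey, \emph{The weakness of the pigeonhole principle under hyperarithmetical reductions}, J. Math. Log. \textbf{21} (2021), 2150013.

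\bibitem{Ptak} V.~Pt\'ak, \emph{A combinatorial lemma on the existence of convex means and its application to weak compactness}, Proc. Sympos. Pure Math., vol. 7, Amer. Math. Soc., 1963, 437--450.

\end{thebibliography}

\end{document}
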